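\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts,cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Rn}{\mathcal{R}_\varepsilon}
\newcommand{\Oe}{\Omega_\varepsilon}
\newcommand{\Ge}{\Gamma_\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Hs}{\mathfrak{H}^0_\varepsilon}
\newcommand{\Ap}{\mathfrak{A}_\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Complete Mixing in Fractures and Streamline Routing in Tubes]
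{Dimension Reduction of Reactive Transport in a Bulk Domain with a Thin Network: Complete Mixing in Fractures and Streamline Routing in Tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a reacting solute that is carried by a strong incompressible flow through a branched network of thickness $\eps$ and is exchanged, with conservation of mass, with a surrounding diffusive medium. We determine the mixing rule that holds at the junctions as $\eps\to0$, and find that it depends on the codimension of the network.
For fractures with highly permeable walls, in two or three dimensions, the limit is a fully coupled mixed-dimensional problem with complete mixing at every intersection, whatever the flow does there. We prove an algebraic energy error estimate that is uniform in the number of fractures, their angles and the shape of the junctions. Its exponent is $c/(1+Q)$, where $Q$ bounds the flow rate, and this order in $Q$ is optimal.
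For tubes in three dimensions, at the critical flow rate $|\log\eps|^{-1}$, the limit is a hyperbolic problem on a graph with streamline routing at every vertex. Its nonlinear exchange term acts on the bulk as a line source.
Both results cover nonlinear wall laws, perfect contact, and all junction P\'eclet numbers with $1\ll\mathrm{Pe}\ll\eps^{-1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fractures in rock, blood vessels and plant roots carry dissolved substances much faster than the medium around them. Simulations usually replace such a network by surfaces or curves, and they must then prescribe what happens where several branches meet. Two rules compete. Under \emph{complete mixing}, all outgoing branches receive the flux-weighted mean of the incoming concentrations. Under \emph{streamline routing}, the solute follows the streamlines through the junction. Numerical and approximate analytical studies of an isolated junction associate the first rule with small and the second with large local P\'eclet numbers \cite{BNS,PL}. The effect of this choice on whole networks is examined in \cite{SHB}.

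Most rigorous results concern either a network without a bulk or a bulk with a single branch. Isolated thin networks with a junction P\'eclet number of order one are treated in \cite{MR1,MR2}. In \cite{EP}, complete mixing is obtained by letting the diffusion vanish on a metric graph, where continuity at the vertices is assumed from the start. For one fracture in a bulk, convergence at moderate P\'eclet numbers is proved in \cite{PBK}, and an advection-dominated limit with error $\mathcal O(\sqrt\eps)$ is justified in \cite{MPR}. Modelling errors of 3D--1D models are estimated in \cite{LZ,MZKR,OS}, but no junction rule for advection-dominated transport is derived there.

The closest work is that of Mel'nyk and Rohde \cite{MR}, who treat a planar bulk containing one fracture with three branches. In their scaling the fracture does not feel the bulk at leading order, and their error estimates depend on the three angles. Their junction has a single inlet, so the two mixing rules coincide. They propose networks of thin cylinders in a three-dimensional bulk as a problem for future research.

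We study arbitrary networks $\Rn$ in a bulk $\Oe$, with an exchange that conserves mass and acts on the network at leading order. The concentrations solve
\begin{equation}\label{model}
\left\{
\begin{array}{rcll}
\partial_t u_\eps-\Delta u_\eps&=&F(u_\eps,x,t)&\text{in }\Oe\times(0,T),\\[3pt]
c_\eps\partial_t w_\eps-d_\eps\Delta w_\eps+V_\eps\cdot\nabla w_\eps&=&c_\eps G(w_\eps,x,t)&\text{in }\Rn\times(0,T),\\[3pt]
-d_\eps\partial_\nu w_\eps\ =\ -\partial_\nu u_\eps&=&\kappa_\eps\Psi(w_\eps-u_\eps)&\text{on }\Ge\times(0,T).
\end{array}\right.
\end{equation}
Here $\Ge$ is the wall and $V_\eps$ is an incompressible flow. The value $\kappa_\eps=\infty$ stands for perfect contact, that is, continuity of concentration and flux. After division by $\eps$, the fracture equation of \cite{MR} has this form with $c_\eps=\eps^{-1}$, $d_\eps=1$ and $|V_\eps|\sim\eps^{-1}$.

We choose the flow rate so that advection balances the exchange with the bulk. It is then of order $1$ for fractures and of order $|\log\eps|^{-1}$ for tubes. Let $\mathrm{Pe}=\eps\|V_\eps\|_\infty/d_\eps$ be the junction P\'eclet number. The main results are the following.

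(i) \emph{Fractures mix} (Theorem~\ref{th-F}). Suppose that $\kappa_\eps\to\infty$ and $\eps\ll\mathrm{Pe}\ll\eps^{-1}$. Then the solution converges to that of one equation in the whole domain, whose drift is a measure. The limit has a single value at each intersection (Corollary~\ref{cor-mix}). Thus complete mixing holds even at large $\mathrm{Pe}$, where an isolated junction would route the solute along streamlines. The error estimate involves the geometry only through a few norms of measures.

(ii) \emph{The rate has the optimal order} (Theorem~\ref{th-opt}). If the flow rate is bounded by $Q$ and the diffusivities are comparable, then for flat fractures in perfect contact the error is $\mathcal O(\eps^{c/(1+Q)})$. For a cross with flow rate $q$ it can be as large as $\eps^\lambda$, where $\lambda=\frac2\pi\arctan\frac2q$.

(iii) \emph{Tubes route} (Theorem~\ref{th-T}). Suppose that $\eps|\log\eps|\kappa_\eps$ has a limit in $(0,\infty]$ and $1\ll\mathrm{Pe}\ll\eps^{-1}$. Then the limit in the tubes solves a hyperbolic problem on a graph, with streamline routing at all vertices. The first correction in the bulk solves a problem with a line source. This identifies the limit in the three-dimensional setting proposed in \cite{MR}, for this range of parameters.

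In particular, the plain advection--diffusion equation ($c_\eps=d_\eps=1$, $\kappa_\eps=\infty$) obeys one rule in fractures and the other in tubes. We know of no earlier derivation of either rule for a network coupled to a bulk.

For fractures we construct no node or corner layers. We compare the solution with a spectral truncation of the limit, and estimate all residuals by the trace inequality of Meyers and Ziemer \cite{MZ}. The boundedness of the advection form in Lemma~\ref{lem-b} is a case of the known theory of divergence-free drifts in $BMO^{-1}$ \cite{MV,SSSZ}, and the gain of regularity there is in the spirit of Meyers \cite{Mey}. We give a direct proof that tracks the dependence on $Q$. For tubes we use the logarithmic test functions of Cioranescu and Murat \cite{CM}. Implicitly defined exchange terms like ours are known from homogenization in perforated domains \cite{DGS}. The junction rule comes from a blow-up argument and a one-sided energy inequality in the incoming tubes.

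Section~\ref{Sec-2} fixes the geometry and the assumptions. Section~\ref{Sec-3} studies the limit problems and the node layer. Section~\ref{Sec-4} builds the approximations, estimates their residuals and proves the three theorems. Section~\ref{Sec-5} comments on the results and on what remains open.

\section{Problem statement}\label{Sec-2}

\subsection{Domain structure}

Let $\Omega\subset\mathbb R^n$ be a bounded domain with $C^\infty$ boundary. The network is a nonempty open set $\Rn\subset\Omega$, and the bulk is $\Oe=\Omega\setminus\overline{\Rn}$. Both have Lipschitz boundaries, with no uniformity in $\eps$. The wall is $\Ge=\Omega\cap\partial\Rn$, and its unit normal $\nu$ points out of $\Rn$. We consider two cases.

\subsubsection*{Case F: fractures}
Here $n\in\{2,3\}$, and no shape is prescribed. For a scalar, vector or matrix measure $\mathsf M$ on $\Omega$ put
\begin{align*}
\|\mathsf M\|_\M&=\sup_{x\in\mathbb R^n,\ r>0}r^{1-n}\,|\mathsf M|\big(B_r(x)\cap\Omega\big),\\
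\|\mathsf M\|_\flat&=\inf\big\{\|\mathsf M_0\|_\M+\|\mathsf M_1\|_\M:\ \mathsf M=\mathsf M_0+\dv\mathsf M_1\ \text{in }\mathcal D'(\Omega)\big\}.
\end{align*}
The first is a Morrey norm, which is finite for the area measure on finitely many smooth hypersurfaces. The second is a flat norm. We identify a function $f$ with the measure $f\,dx$, and write $S_\eps$ for the surface measure on $\Ge$.

\subsubsection*{Case T: tubes}
Here $n=3$. Let $\I$ be a finite union of edges $\I_j=\{a_j+s\tau_j:0\le s\le\ell_j\}$, $|\tau_j|=1$, which meet only at common endpoints. Each endpoint is a \emph{node} or a \emph{terminal}. A terminal lies on $\partial\Omega$ and belongs to one edge, and near it $\partial\Omega$ is flat and orthogonal to that edge. All other points of $\I$ lie in $\Omega$.

The network consists of one junction $a+\eps\Xi_a$ for each node $a$, and of the tubes
\[
\Rn^{(j)}=\{a_j+s\tau_j+\eps\xi:\ s\in J_j^\eps,\ \xi\in\Upsilon_j\}.
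\]
Here $\Xi_a$ is a fixed bounded domain. The cross-section $\Upsilon_j\subset\tau_j^\perp$ is a smooth, bounded, simply connected domain with area $m_j$ and perimeter $p_j$. The interval $J_j^\eps$ is $(0,\ell_j)$ shortened by $\eps\ell_0$ at each end that is a node. The tubes are attached to the junctions along their bases, and $\Ge$ is smooth. Let $\Ge^{(j)}$ be the wall of the $j$th tube.

Let $\Xi_a^\infty$ be the union of $\Xi_a$ and the rescaled tubes at $a$, prolonged to infinity. The first unit of length of each of these cylinders is called its \emph{port}. Fix $h$ such that $|\xi|<h$ on every $\overline{\Upsilon_j}$ and $\dist(x,\I)<h\eps$ on $\overline{\Rn}$. By adding pieces of the tubes to the junctions, we can make $\ell_0$ as large as we wish without changing $h$, and we do so. Let $r$ denote the distance to the axis of a tube. Then the \emph{sleeves} $\{s\in J_j^\eps,\ r<h\eps\}$ are disjoint, and each meets the network only in its own tube. Throughout Case T we write $L=|\log\eps|$.

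\subsection{Description of the advection field}

In both cases $V_\eps\in L^\infty(\Omega;\mathbb R^n)$ vanishes in $\Oe$ and satisfies $\dv V_\eps=0$ in $\Omega$. It is therefore tangent to the wall.

In Case T we assume that $V_\eps=\bv_\eps/(L\eps^2)$, where $\bv_\eps$ is uniformly bounded and has the following properties.
\begin{description}
\item[V1] The flux of $\eps^{-2}\bv_\eps$ through the sections of the $j$th tube, in the direction $\tau_j$, tends to a number $q_j>0$. Moreover, $\eps^{-2}\int_{\Rn^{(j)}}|\bv_\eps\times\tau_j|^2dx\to0$.
\item[V2] At each node, $\bv_\eps(a+\eps\,\cdot)\to\bv_a$ in $L^1$ on bounded subsets of $\Xi_a^\infty$. Here $\bv_a\in C^1(\overline{\Xi_a^\infty})$, and $\bv_a\cdot\tau_j>0$ in the open cylinder of each edge $j$ at $a$.
\end{description}
The velocity profile in the tubes is not prescribed. It may vanish at the wall, as in Poiseuille flow.

Let the edge $i$ end at $a$ and the edge $j$ start at $a$. We define $q_{ij}$ as the flux of $\bv_a$ through a section of cylinder $i$ that is carried by streamlines which later enter cylinder $j$. For other pairs of edges we put $q_{ij}=0$.

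Choose one section in each cylinder at $a$. The region they bound has finite volume. The flow preserves volume and leaves the wall invariant, and it crosses each section in one direction only. The trajectories issuing from the incoming sections therefore sweep disjoint parts of this region, and almost every one reaches an outgoing section in finite time. The same holds backwards in time, and the passage map preserves flux. Applied to two sections of one cylinder, this argument also shows that $q_{ij}$ does not depend on the choice of sections. Hence, for the edges $i$ ending and $j$ starting at a node,
\begin{equation}\label{qij}
\sum_{j}q_{ij}=q_i,\qquad \sum_i q_{ij}=q_j .
\end{equation}

\subsection{The initial--boundary value problem}

Let $U_\eps$ equal $u_\eps$ in $\Oe$ and $w_\eps$ in $\Rn$. Problem $\mathbb P_\eps$ consists of \eqref{model} and the conditions
\[
U_\eps=g\ \text{ on }\partial\Omega\times(0,T),\qquad U_\eps|_{t=0}=0 .
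\]
The coefficients satisfy $c_\eps>0$, $d_\eps>0$ and $0<\kappa_\eps\le\infty$. We assume \textbf{A1} and \textbf{A2}, together with \textbf{A3} in Case F and \textbf{A4} in Case T.
\begin{description}
\item[A1] The functions $F(u,x,t)$ and $G(u,x,t)$ are continuous on $\mathbb R\times\overline\Omega\times[0,T]$. The derivatives $\partial_uF$, $\partial_tF$ and all first derivatives of $G$ are continuous and bounded, and $F$ is uniformly H\"older continuous in $x$. Further, $g\in C^\infty(\overline\Omega\times[0,T])$, and the functions $g$, $\partial_tg$, $F(0,\cdot,\cdot)$, $G(0,\cdot,\cdot)$ vanish at $t=0$.
\item[A2] The function $\Psi$ is Lipschitz, $\Psi(0)=0$, and $\Psi'\ge1$.
\item[A3] Put $\mu_\eps=c_\eps\mathbf 1_{\Rn}$. There are a measure $\mu\ge0$ and a divergence-free vector measure $V$ on $\Omega$ such that
\[
\|V_\eps\|_\M,\ \|V\|_\M\le Q,\qquad \|\mu_\eps\|_\M,\ \|\mu\|_\M\le\Lambda,
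\]
and
\[
\delta=\delta_\eps:=(d_\eps+d_\eps^{-1})\|\mathbf 1_{\Rn}\|_\M+\kappa_\eps^{-1}\|S_\eps\|_\M+\|V_\eps-V\|_\flat+\|\mu_\eps-\mu\|_\flat\le1 .
\]
\item[A4] As $\eps\to0$,
\begin{gather*}
Ld_\eps\to\infty,\qquad \eps Ld_\eps\to0,\\
\sigma_\eps:=L\eps^2c_\eps\to\sigma\in[0,\infty),\qquad k_\eps:=L\eps\kappa_\eps\to k\in(0,\infty].
\end{gather*}
If $k=\infty$, then $\Psi$ is the identity.
\end{description}
In Case T we have $\mathrm{Pe}\sim(\eps Ld_\eps)^{-1}$, so the first line of \textbf{A4} says that $1\ll\mathrm{Pe}\ll\eps^{-1}$.

\begin{remark}\label{rem-flat}
The flat distances in \textbf{A3} tend to zero whenever $V_\eps\to V$ and $\mu_\eps\to\mu$ in $\mathcal D'(\Omega)$ with bounded Morrey norms. Indeed, let $\mathsf M$ be one of the differences, extended by zero. Passing to a subsequence and subtracting a measure carried by $\partial\Omega$, we may assume that $\mathsf M\rightharpoonup0$ in $\mathbb R^n$. If $\rho_\eta$ is a mollifier, then $\mathsf M=\rho_\eta*\mathsf M+\dv(K_\eta*\mathsf M)$ with $\|K_\eta\|_{L^1}\le C\eta$. For fixed $\eta$ the first term tends to zero uniformly, while $\|K_\eta*\mathsf M\|_\M\le C\eta$.
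\end{remark}

\begin{remark}\label{rem-slab}
Let $\Rn$ consist of finitely many flat slabs of thickness of order $\eps$, joined by junctions of any shape with width $\mathcal O(\eps)$ and with $\|S_\eps\|_\M\le C$. Suppose that $|V_\eps|+c_\eps\le C/\eps$. Suppose also that, away from the junctions and the rims of the slabs, the integrals of $V_\eps$ and $\mu_\eps$ across each slab agree up to $\mathcal O(\eps)$ with the bounded surface densities of $V$ and $\mu$. Then
\[
\delta_\eps=\mathcal O\big(\eps d_\eps+\eps/d_\eps+1/\kappa_\eps\big).
\]
To see this, note that redistributing a bounded surface density across a slab changes it by the normal derivative of a bounded function supported in the slab. A density $\mathcal O(1/\eps)$ within distance $\mathcal O(\eps)$ of a junction or a rim is the divergence of its Newtonian field, which is $\mathcal O(\eps/(\eps+\dist))$. Both primitives have Morrey norm $\mathcal O(\eps)$. Here $\mathrm{Pe}\sim1/d_\eps$, so $\delta_\eps\to0$ if $\kappa_\eps\to\infty$ and $\eps\ll\mathrm{Pe}\ll\eps^{-1}$.
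\end{remark}

\subsubsection*{Weak formulation}
Let $\Hs$ be the space of functions that belong to $H^1(\Oe)$ and $H^1(\Rn)$ and vanish on $\partial\Omega$. Their traces on $\Ge$ from the network and from the bulk are $e^{\rm in}$ and $e^{\rm out}$, and $[e]=e^{\rm in}-e^{\rm out}$. If $\kappa_\eps=\infty$, we require $[e]=0$ and omit all terms containing $\kappa_\eps$ or $\kappa_\eps^{-1}$. Put
\[
E_\eps(e)=\int_{\Oe}|\nabla e|^2+d_\eps\int_{\Rn}|\nabla e|^2+\kappa_\eps\int_{\Ge}[e]^2,\qquad
\|e\|_\eps^2=E_\eps(e)+\int_{\Oe}e^2 .
\]
Suppressing the arguments $x,t$ of $F$ and $G$, we define
\begin{multline*}
\mathcal L_\eps(U;e)=\int_{\Oe}\Big(\big(\partial_tU-F(U)\big)e+\nabla U\cdot\nabla e\Big)+\kappa_\eps\int_{\Ge}\Psi([U])[e]\\
+\int_{\Rn}\Big(c_\eps\big(\partial_tU-G(U)\big)e+d_\eps\nabla U\cdot\nabla e+e\,V_\eps\cdot\nabla U\Big).
\end{multline*}

\begin{definition}
A weak solution of $\mathbb P_\eps$ is a function $U_\eps$ such that $U_\eps-g\in L^2(0,T;\Hs)$, $\partial_tU_\eps\in L^2(0,T;(\Hs)^*)$, $U_\eps(0)=0$, and $\mathcal L_\eps(U_\eps;e)=0$ for all $e\in\Hs$ and a.e.\ $t$. The time derivative is understood by duality.
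\end{definition}

For fixed $\eps$ the spatial operator is monotone up to a Lipschitz perturbation of order zero. Galerkin's method therefore gives a unique weak solution.

\section{Asymptotic analysis}\label{Sec-3}

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $\eps$, and $\|\cdot\|$ for the norm of $L^2(\Omega)$. In Case F, $C$ depends only on $\Omega,T,Q,\Lambda,F,G,g$.

\subsection{The limit problem for fractures}\label{Sec-31}

In Case F, $\omega$ denotes an arbitrary nonnegative measure on $\Omega$ with $\|\omega\|_\M\le1$. The Meyers--Ziemer theorem (\cite{MZ}, \cite[Th.~5.12.4]{Z}), combined with extension from $\Omega$, states that
\begin{equation}\label{MZ}
\int_\Omega f^*\,d\omega\le C(\Omega)\,\|f\|_{BV(\Omega)}\qquad\text{for }0\le f\in BV(\Omega).
\end{equation}
Here $f^*$ is the precise representative, which on a jump surface equals the mean of the two traces. Applying \eqref{MZ} to $f^2$ gives
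\begin{equation}\label{trace}
\|f\|^2_{L^2(\omega)}\le C(\Omega)\,\|f\|\,\|f\|_{H^1(\Omega)}\qquad\text{for }f\in H^1(\Omega).
\end{equation}

Let $\lambda_1$ be the first eigenvalue of the Dirichlet Laplacian in $\Omega$. For $l\ge0$, let $f_l$ be the spectral projection of $f\in L^2(\Omega)$ onto the eigenvalues in $[4^l\lambda_1,4^{l+1}\lambda_1)$, and put $\|f\|_\alpha^2=\sum_l4^{\alpha l}\|f_l\|^2$. Then $\|f\|_1$ is equivalent to $\|\nabla f\|$ on $H^1_0(\Omega)$. The functions $f_l$ are smooth in $\overline\Omega$ and vanish on $\partial\Omega$. By elliptic regularity and \eqref{trace},
\begin{equation}\label{dyadic}
\|\nabla^jf_l\|_{L^2(\omega)}\le C(\Omega)\,2^{(j+1/2)l}\|f_l\|,\qquad j=0,1,2.
\end{equation}

Distributional identities between finite measures on $\Omega$ and their first derivatives can be tested with any $C^1(\overline\Omega)$ function that vanishes on $\partial\Omega$. This follows by cutting off near $\partial\Omega$ and using dominated convergence. In particular, the form
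\[
b(f,\varphi)=\int_\Omega\varphi\,\nabla f\cdot dV
\]
is skew-symmetric on smooth functions vanishing on $\partial\Omega$.

\begin{lemma}\label{lem-b}
The form $b$ extends to a bounded skew-symmetric form on $H^1_0(\Omega)$. Moreover, there is $c_\Omega\in(0,\frac14]$, depending only on $\Omega$, such that the following holds for
\begin{equation}\label{gamma}
\gamma=\frac{c_\Omega}{1+Q}.
\end{equation}
If $z\in H^1_0(\Omega)$ and $\big|\int\nabla z\cdot\nabla\varphi+b(z,\varphi)\big|\le K\|\varphi\|_{1-\gamma}$ for all $\varphi\in H^1_0(\Omega)$, then $\|z\|_{1+\gamma}\le C(\Omega)K$.
\end{lemma}

\begin{proof}
For $i\le l$, \eqref{dyadic} gives $|b(f_i,\varphi_l)|\le CQ\,2^{3i/2+l/2}\|f_i\|\|\varphi_l\|$. For $i>l$ we first use skew-symmetry. In both cases
\begin{equation}\label{almost}
|b(f_i,\varphi_l)|\le C(\Omega)\,Q\,2^{-|i-l|/2}\,\|\nabla f_i\|\,\|\nabla\varphi_l\|,
\end{equation}
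and Schur's test proves boundedness.

Fix $N$ and put $t_l=2^{\gamma\min(l,N)}$, $y=\sum t_lz_l$ and $\varphi=\sum t_l^2z_l$. Then $\int\nabla z\cdot\nabla\varphi=\|\nabla y\|^2$ and $\|\varphi\|_{1-\gamma}\le\|y\|_1$. Since $b(y,y)=0$,
\[
b(z,\varphi)=\sum_{i,l}\Big(\frac{t_l}{t_i}-1\Big)b(y_i,y_l),\qquad \Big|\frac{t_l}{t_i}-1\Big|\le\gamma\,|i-l|\,2^{|i-l|/4}.
\]
By \eqref{almost}, $|b(z,\varphi)|\le C(\Omega)Q\gamma\|\nabla y\|^2\le\frac12\|\nabla y\|^2$ if $c_\Omega$ is small. Hence $\|y\|_1\le CK$, and we let $N\to\infty$.
\end{proof}

For $u=g+z$ with $z\in H^1_0(\Omega)$, we put $b(u,\varphi)=b(z,\varphi)+\int\varphi\nabla g\cdot dV$. The limit problem is to find $u$ with $u-g\in H^1(0,T;H^1_0(\Omega))$ and $u(0)=0$ such that, for a.e.\ $t$ and all $\varphi\in H^1_0(\Omega)$,
\begin{equation}\label{limit-F}
\int_\Omega\big(\partial_tu-F(u)\big)\varphi\,dx+\int_\Omega\big(\partial_tu-G(u)\big)\varphi\,d\mu+\int_\Omega\nabla u\cdot\nabla\varphi\,dx+b(u,\varphi)=0 .
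\end{equation}
Suppose that $\mu$ and $V$ have densities $\mathsf a$ and $\mathbf q$ on a smooth fracture. Then \eqref{limit-F} is the weak form of the bulk equation together with
\[
\mathsf a\big(\partial_tu-G(u)\big)+\mathbf q\cdot\nabla u=\partial_{\nu^+}u+\partial_{\nu^-}u ,
\]
where $\nu^\pm$ point from the fracture into the adjacent blocks. No separate condition is imposed at the intersections.

\begin{proposition}[Solvability and regularity]\label{prop-F}
Problem \eqref{limit-F} has a unique solution, and $z=u-g$ satisfies
\[
\operatorname*{ess\,sup}_{t\in(0,T)}\|z(t)\|_{1+\gamma}+\|\partial_tz\|_{L^2(0,T;H^1_0(\Omega))}\lesssim1 .
\]
\end{proposition}

\begin{proof}
Put $\mathcal H=L^2(dx+d\mu)$. By \eqref{trace}, $H^1_0(\Omega)$ embeds compactly in $\mathcal H$. Uniqueness follows from the skew-symmetry of $b$ and Gronwall's inequality.

Let $z^N$ be the Galerkin approximations in the Dirichlet eigenbasis. The conditions at $t=0$ in \textbf{A1} give $z^N(0)=\partial_tz^N(0)=0$. Differentiate the Galerkin equations in $t$ and test with $\partial_tz^N$. The term $b(\partial_tz^N,\partial_tz^N)$ vanishes, so Gronwall's inequality bounds $\partial_tz^N$ in $L^\infty(0,T;\mathcal H)\cap L^2(0,T;H^1_0)$. A subsequence of $z^N$ then converges weakly in $H^1(0,T;H^1_0)$ and strongly in $C([0,T];\mathcal H)$. The limit solves \eqref{limit-F} and obeys the same bounds.

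Finally, \eqref{dyadic} gives $\|\varphi\|_{L^2(\omega)}\lesssim\|\varphi\|_{3/4}\le\|\varphi\|_{1-\gamma}$. So Lemma~\ref{lem-b} applies to $z(t)$ for a.e.\ $t$, with $K\lesssim1$.
\end{proof}

\begin{corollary}[Complete mixing]\label{cor-mix}
For a.e.\ $t$ we have $u(t)\in H^{1+\gamma}(\Omega)$. If $n=2$, then $u(t)$ is H\"older continuous, so all edges meeting at a vertex carry the same concentration there. If $n=3$, then the restrictions of $u(t)$ to flat fractures that meet along a segment have one common trace on that segment.
\end{corollary}

\begin{proof}
By interpolation, $\|z\|_{H^{1+\gamma}}\lesssim\|z\|_{1+\gamma}$. In two dimensions $H^{1+\gamma}\subset C^{0,\gamma}$. In three dimensions, the traces from $H^{1+\gamma}$ to $H^{1/2+\gamma}$ of a plane and from there to $L^2$ of a line are continuous. On smooth functions their composition does not depend on the plane, and smooth functions are dense.
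\end{proof}

\subsection{The limit problem for tubes}

The leading term in the bulk solves
\begin{equation}\label{u0}
\partial_tu_0-\Delta u_0=F(u_0)\ \text{ in }\Omega\times(0,T),\qquad u_0|_{\partial\Omega}=g,\qquad u_0|_{t=0}=0 .
\end{equation}
By \textbf{A1} and \cite[Ch.~IV, Th.~5.2 and 9.1]{LSU}, the functions $u_0$, $\partial_tu_0$, $\nabla u_0$ and $\nabla^2u_0$ are continuous in $\overline\Omega\times[0,T]$.

Define the exchange functions $H_j:\mathbb R\to\mathbb R$ by
\begin{equation}\label{H}
H_j(z)=k\,p_j\,\Psi\Big(z-\frac{H_j(z)}{2\pi}\Big)\ \text{ if }k<\infty,\qquad H_j(z)=2\pi z\ \text{ if }k=\infty .
\end{equation}
By \textbf{A2}, each $H_j$ is well defined, increasing and bi-Lipschitz. The problem on the graph is
\begin{equation}\label{limit-T}
\left\{
\begin{array}{ll}
\sigma m_j\big(\partial_tw_j-G(w_j)\big)+q_j\partial_sw_j+H_j(w_j-u_0)=0&\text{on }\I_j\times(0,T),\\[3pt]
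q_jw_j(0,t)=\sum_iq_{ij}\,w_i(\ell_i,t)&\text{if $a_j$ is a node},\\[3pt]
w_j(0,t)=g(a_j,t)&\text{if $a_j$ is a terminal},\\[3pt]
\sigma w_j|_{t=0}=0 .
\end{array}\right.
\end{equation}
The second line is streamline routing. The first correction in the bulk solves
\begin{equation}\label{u1}
\partial_tu_1-\Delta u_1-\partial_uF(u_0)\,u_1=\sum_jH_j(w_j-u_0)\,\delta_{\I_j},\qquad u_1|_{\partial\Omega}=0,\quad u_1|_{t=0}=0,
\end{equation}
where $\delta_{\I_j}$ is the length measure on $\I_j$.

\begin{remark}
Consider a junction with two inlets and two outlets, all with flow rate $q$. Let its shape and its flow be symmetric in a plane that separates the inlets from each other and the outlets from each other. No streamline crosses this plane, so each inlet feeds only the outlet on its own side. Complete mixing would instead give $q_{ij}=q/2$ for all four pairs.
\end{remark}

We regard $m,p,q,H,w$ as functions on $\I$. Define $\bA z=q\,\partial_sz$ in $L^2(\I)$. Its domain $D(\bA)$ consists of the edgewise $H^1$ functions with $q_jz_j(0)=\sum_iq_{ij}z_i(\ell_i)$ for all $j$; at a terminal this means $z_j(0)=0$. By \eqref{qij} and Jensen's inequality, $q_jz_j(0)^2\le\sum_iq_{ij}z_i(\ell_i)^2$, and therefore
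\[
\int_\I z\,\bA z\,ds=\frac12\sum_jq_j\big(z_j(\ell_j)^2-z_j(0)^2\big)\ge0 .
\]
The equation $z+\bA z=f$ reduces to a square linear system for the numbers $z_j(0)$, and this system is injective. So $\bA$ is maximal accretive.

Since $u_0$ is continuous at the nodes, \eqref{qij} shows that \eqref{limit-T} is equivalent to the following problem for $z=w-u_0$:
\[
\sigma m\,\partial_tz+\bA z=B(z):=-H(z)-q\,\partial_su_0+\sigma m\big(G(u_0+z)-\partial_tu_0\big).
\]
A solution is a function $z\in L^2(\I\times(0,T))$ such that, for a.e.\ $t$, we have $\int_0^tz\in D(\bA)$ and $\sigma mz(t)+\bA\int_0^tz=\int_0^tB(z)$.

We understand \eqref{u1} by transposition. For $\phi\in L^6(\Omega\times(0,T))$, let $\psi\in W^{2,1}_6$ solve
\begin{equation}\label{adjoint}
-\partial_t\psi-\Delta\psi-\partial_uF(u_0)\psi=\phi,\qquad\psi|_{\partial\Omega}=0,\qquad\psi|_{t=T}=0 .
\end{equation}
Then $\psi$ is continuous, and $u_1\in L^{6/5}$ is defined by $\int_0^T\!\int_\Omega u_1\phi=\int_0^T\!\int_\I H(z)\psi$.

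\begin{proposition}\label{prop-T}
Problem \eqref{limit-T} has a unique solution. For every $\eta>0$ there is a finite sum $\tilde z=\sum_l\alpha_l(t)z^l(s)$ such that $\alpha_l\in C^1[0,T]$, $\alpha_l(0)=0$, each $z^l\in D(\bA)$ is Lipschitz on the edges, and
\begin{equation}\label{ztilde}
\|\tilde z-z\|_{L^2(\I\times(0,T))}+\|\sigma m\,\partial_t\tilde z+\bA\tilde z-B(z)\|_{L^2(\I\times(0,T))}\le\eta .
\end{equation}
\end{proposition}

\begin{proof}
If $\sigma>0$, then $-(\sigma m)^{-1}\bA$ generates a contraction semigroup in $L^2(\I;m\,ds)$. Our solutions are its mild solutions, and $B$ is Lipschitz, so Picard iteration applies. If $\sigma=0$, then, since $\bA$ is closed, the problem reads $\bA z+H(z)=-q\,\partial_su_0$ for a.e.\ $t$. This equation is uniquely solvable, with continuous dependence on the right side, because $H$ is Lipschitz and strongly monotone.

Extend $z$ and $B(z)$ by zero to $t<0$, and convolve in time with a mollifier $\rho$ supported in a short interval of positive times. Then $\rho*z=\rho'*\int_0^tz$ belongs to $C^\infty([0,T];D(\bA))$. It vanishes near $t=0$ and solves the equation with right side $\rho*B(z)$. It remains to approximate it in $C^1([0,T];D(\bA))$ by finite sums. Edgewise Lipschitz functions are dense in $D(\bA)$, since $\partial_sz_j$ can be approximated by bounded functions with the same integral.
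\end{proof}

\subsection{Node-layer part of the approximation}

This subsection concerns Case T. Put $\tn{e}=L^{1/2}\|e\|_\eps$. For $s\in J_j^\eps$, let $\bar e(s)$ be the mean of $e$ over the section of the tube, and let $\hat e(s)$ be its mean over the circle $r=h\eps$. We extend both by zero to $\I$. With $r_\eps=L^{-2}$ and $L'=\log(r_\eps/(h\eps))$, define
\[
\theta_\eps(x)=\min\Big\{1,\ \frac1{L'}\Big(\log\frac{r_\eps}{\dist(x,\I)}\Big)_+\Big\}.
\]
This function equals $1$ near $\overline{\Rn}$ and on the sleeves. Since $L'/L\to1$, polar coordinates give
\begin{equation}\label{theta}
\|\theta_\eps\|\lesssim r_\eps,\qquad L|\nabla\theta_\eps|^2dx\rightharpoonup2\pi\sum_j\delta_{\I_j}.
\end{equation}
A function $\zeta(s)$ with compact support in an open edge is extended to a neighbourhood of that edge independently of the transverse variables.

\begin{lemma}\label{lem-tube}
The following estimates hold uniformly for $e\in\Hs$ with $\tn e\le1$:
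\begin{gather}
\eps^{-2}\int_{\Rn^{(j)}}|e-\bar e|^2+\eps^{-1}\int_{\Ge^{(j)}}\big(|e^{\rm in}-\bar e|^2+|e^{\rm out}-\hat e|^2\big)=o(1),\label{t1}\\
\eps^{-2}\int_{\Rn}e^2+\eps^{-1}\int_{\Ge}\big(|e^{\rm in}|^2+|e^{\rm out}|^2\big)+\int_\I(\bar e^2+\hat e^2)\lesssim1,\label{t2}\\
\|\bar e-\hat e\|_{L^2(\I)}\lesssim k_\eps^{-1/2}+o(1).\label{t3}
\end{gather}
Moreover, if $\zeta\in H^1$ is supported in a fixed compact subinterval of an open edge, then
\begin{equation}\label{cap}
L\int_{\Oe}\nabla(\theta_\eps\zeta)\cdot\nabla e=2\pi\int_\I\zeta\hat e\,ds+o(1)\|\zeta\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
Apply the Poincar\'e and trace inequalities in $\Upsilon_j$ and in the connected set $\{|\xi|<h\}\setminus\overline{\Upsilon_j}$. They bound the left side of \eqref{t1} by $C\int_{\Rn}|\nabla e|^2+C\int_{\Oe}|\nabla e|^2\lesssim(Ld_\eps)^{-1}+L^{-1}$. Since $\eps^{-1}\int_{\Ge}[e]^2\le k_\eps^{-1}$, estimate \eqref{t3} follows.

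Choose an arc of directions in $\tau_j^\perp$ whose closure avoids the projected directions of the edges adjacent to $\I_j$. For $\ell_0$ large and $r_0$ small, the sector over this arc with $s\in J_j^\eps$ and $h\eps<r<r_0$ lies in $\Oe$. Let $e_r(s)$ be the mean of $e$ over the arc of radius $r$. Integration along rays gives
\[
\int|e_{h\eps}-e_r|^2ds\lesssim\log\frac{r_0}{h\eps}\int_{\Oe}|\nabla e|^2\lesssim1 .
\]
Averaging over $r\in(r_0/2,r_0)$ bounds $e_{h\eps}$ in $L^2$. As in \eqref{t1}, $e_{h\eps}-\hat e=o(1)$ in $L^2$. This bounds $\hat e$, and then \eqref{t3} bounds $\bar e$. Now \eqref{t1} gives \eqref{t2} on the tubes. The Poincar\'e and trace inequalities in $\Xi_a$ together with its ports give it on the junctions, where $e^{\rm out}=e^{\rm in}-[e]$.

The radial derivatives in \eqref{cap} contribute exactly $2\pi(L/L')\int\zeta(\hat e-\check e)\,ds$, where $\check e$ is the mean over the circle of radius $r_\eps$. Integration along rays shows that, on the support of $\zeta$,
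\[
\|\check e\|^2_{L^2}\lesssim|\log r_\eps|\,\|e\|^2_{H^1(\Oe)}\lesssim L^{-1}\log L .
\]
The axial derivatives contribute $\mathcal O(L^{1/2}r_\eps)\|\zeta'\|_{L^2}$.
\end{proof}

By \eqref{t2}, the junctions contribute $\mathcal O(\eps^{1/2})\tn e$ to any integral $\eps^{-2}\int_{\Rn}fe$ or $\eps^{-1}\int_{\Ge}f[e]$ with bounded $f$. We use this below without comment.

Put $\iota=0$ if $k<\infty$ and $\iota=1$ if $k=\infty$, and define
\[
\mathfrak a_\eps(Z,e)=L\Big(\int_{\Oe}\nabla Z\cdot\nabla e+d_\eps\int_{\Rn}\nabla Z\cdot\nabla e+\iota\kappa_\eps\int_{\Ge}[Z][e]\Big)+\eps^{-2}\int_{\Rn}e\,\bv_\eps\cdot\nabla Z .
\]
The next result contains the derivation of the routing rule.

\begin{proposition}\label{prop-node}
Let $z\in D(\bA)$ be Lipschitz on the edges. Then there are functions $Z_\eps\in\Hs$, vanishing in $\Oe$ if $\iota=0$, such that
\begin{gather}
\|Z_\eps\|_{L^\infty}+\tn{Z_\eps}+L\|Z_\eps\|_{L^2(\Oe)}\lesssim1,\label{Z1}\\
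\bar Z_\eps\to z\quad\text{and}\quad\hat Z_\eps\to\iota z\quad\text{in }L^2(\I),\label{Z2}\\
\mathfrak a_\eps(Z_\eps,e)=\int_\I(\bA z+2\pi\iota z)\,\bar e\,ds+o(1)\tn e\quad\text{uniformly in }e\in\Hs .\label{Z3}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{1.} \emph{Construction and bounds.}
Put $f=z+(\bA z+2\pi\iota z)/m$ in the tubes and $f=0$ in the junctions. Let $Z=Z_\eps$ solve
\begin{equation}\label{Zeq}
\mathfrak a_\eps(Z,e)+\eps^{-2}\int_{\Rn}(Z-f)e=0\qquad\text{for all }e\in\Hs .
\end{equation}
It exists by the Lax--Milgram lemma. If $\iota=0$ the problem decouples, and we take $Z=0$ in $\Oe$.

Testing with $(\pm Z-\|f\|_\infty)_+$ gives $|Z|\le\|f\|_\infty$. Testing with $Z$ then gives $LE_\eps(Z)\lesssim1$. For $\iota=0$ the wall term of this energy is bounded because $k_\eps$ and $Z$ are.

The potential $P(x)=L^{-1}\int_\I|x-y|^{-1}ds_y$ is bounded below by a positive constant where $\dist(x,\I)\le h\eps$. In the rest of $\Omega$ both $P$ and $Z$ are harmonic, so $|Z|\lesssim P$ by the maximum principle. Since $\|P\|\lesssim1/L$, this proves \eqref{Z1}.

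\textbf{2.} \emph{The equation on the edges.}
Test \eqref{Zeq} with $\theta_\eps\zeta$, where $\zeta$ is as in \eqref{cap}. The wall term vanishes, and the diffusion term in the tube is $\mathcal O(\eps\sqrt{Ld_\eps})\|\zeta'\|_{L^2}$. Integrate the advection term by parts and use \textbf{V1}, \eqref{t1} and \eqref{cap}. On every compact subinterval of an open edge we obtain
\[
q\,\partial_s\bar Z=m(f-\bar Z)-2\pi\hat Z+o(1)\quad\text{in }H^{-1}.
\]
The right side is precompact in $H^{-1}$ and $\bar Z$ is uniformly bounded, so $\bar Z$ is precompact in $L^2(\I)$. Pass to a subsequence with $\bar Z\to z^*$. Then $\hat Z\to\iota z^*$, by \eqref{t3} if $\iota=1$ and trivially if $\iota=0$. Hence $z^*$ is Lipschitz on the edges, and
\begin{equation}\label{zstar}
q\,\partial_sz^*+(m+2\pi\iota)z^*=mf .
\end{equation}

\textbf{3.} \emph{Test functions at a node.}
Fix a node $a$, an edge $j$ at $a$, and a small $\eta>0$. Let $\varrho$ be the axial coordinate along this edge, measured from $a$. Let $\psi(\varrho)$ be the continuous piecewise linear function that rises from $0$ to $1$ on $[\eps\ell_0,\eps(\ell_0+1)]$, equals $1$ up to $\eta$, falls to $0$ on $[\eta,2\eta]$, and vanishes elsewhere.

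Let $\chi$, with $0\le\chi\le1$, be a smooth function of the direction of $x-a$. We take it equal to $1$ in a cone around the edge and supported in a narrow cone that contains no other edge at $a$. Put $\Theta=\theta_\eps\chi\psi(\varrho)$. For $\ell_0$ large, $\Theta=\psi(\varrho)$ in the $j$th tube and $\Theta=0$ in the rest of the network. Since $|\nabla(\chi\psi)|\lesssim|x-a|^{-1}$, \eqref{theta} gives
\[
L\int_{\Oe}|\nabla\Theta|^2\lesssim\eta+o(1)+L\int_{\{\dist(x,\I)<r_\eps\}}\frac{dx}{|x-a|^2}\lesssim\eta+o(1)+Lr_\eps .
\]
Also $Ld_\eps\int_{\Rn}|\nabla\Theta|^2\lesssim\eps Ld_\eps\to0$ and $\eps^{-2}\int_{\Rn}\Theta\lesssim\eta$.

Test \eqref{Zeq} with $\Theta$, and then with $(Z-c)\Theta$ for a constant $c$. In the second case discard the nonnegative terms containing $\Theta|\nabla Z|^2$ and $\Theta[Z]^2$. By \eqref{Z1},
\begin{align}
\Big|\eps^{-2}\int_{\Rn}Z\,\bv_\eps\cdot\nabla\Theta\Big|&\le C\eta^{1/2}+o(1),\label{lin}\\
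-\eps^{-2}\int_{\Rn}(Z-c)^2\,\bv_\eps\cdot\nabla\Theta&\le C\eta^{1/2}+o(1).\label{quad}
\end{align}

\textbf{4.} \emph{Blow-up.}
Along a further subsequence, $N_\eps(\xi)=Z(a+\eps\xi)$ converges weakly-$*$ to a bounded function $N$ on $\Xi_a^\infty$. Test \eqref{Zeq} with $\varphi((x-a)/\eps)$, where $\varphi\in C_c^\infty(\Xi_a^\infty)$. The diffusion term is $\mathcal O(\sqrt{\eps Ld_\eps})$ and the term of order zero is $\mathcal O(\eps)$. By \textbf{V2}, $\int N\,\bv_a\cdot\nabla\varphi\,d\xi=0$. In flow-box coordinates this says that $N$ is constant along almost every nonstationary streamline.

Let the edge $i$ end at $a$. Use \eqref{quad} for this edge, with $c=z_i^*(\ell_i)$. By \eqref{t1} and \textbf{V2},
\[
\limsup_{\eps\to0}\int_{\text{port }i}(N_\eps-c)^2\,\bv_a\cdot\tau_i\,d\xi\le\frac{q_i}\eta\int_\eta^{2\eta}\big(z_i^*(\ell_i-\varrho)-c\big)^2d\varrho+C\eta^{1/2}.
\]
Let $\eta\to0$. Since $\bv_a\cdot\tau_i>0$, it follows that $N=z_i^*(\ell_i)$ a.e.\ in the port of the edge $i$.

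Now let the edge $j$ start at $a$. In the same way, \eqref{lin} gives
\[
q_jz_j^*(0)=\int_{\text{port }j}N\,\bv_a\cdot\tau_j\,d\xi .
\]
Almost every streamline in this port has passed through an incoming port, and those from port $i$ carry the flux $q_{ij}$ through each section. The port has length one, so the integral equals $\sum_iq_{ij}z_i^*(\ell_i)$.

\textbf{5.} \emph{Terminals and conclusion.}
Let the edge $j$ start at a terminal. Take $\Theta=\theta_\eps\psi(s)$, where $\psi=1$ on $[0,\eta]$ and $\psi$ falls linearly to $0$ on $[\eta,2\eta]$. The function $Z\Theta$ is admissible because $Z=0$ on $\partial\Omega$. So \eqref{quad} holds with $c=0$. It gives $\eta^{-1}\int_\eta^{2\eta}(z_j^*)^2ds\lesssim\eta^{1/2}$, and hence $z_j^*(0)=0$.

We have shown that $z^*\in D(\bA)$. By \eqref{zstar}, $(\bA+m+2\pi\iota)(z^*-z)=0$, and accretivity gives $z^*=z$. This proves \eqref{Z2} for the whole family. Finally, \eqref{Zeq} and Lemma~\ref{lem-tube} give $\mathfrak a_\eps(Z,e)=\int_\I m(f-z)\bar e\,ds+o(1)\tn e$, which is \eqref{Z3}.
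\end{proof}

\section{Construction and Justification of the Approximation}\label{Sec-4}

\subsection{Approximation}

In Case F, let $\Pi f=\sum_{2^l\delta\le1}f_l$ be the spectral truncation at the scale $\delta=\delta_\eps$. With $z=u-g$ from Proposition~\ref{prop-F}, put
\begin{equation}\label{app-F}
\Ap=g+\Pi z .
\end{equation}

In Case T, fix $\eta>0$ and take $z=w-u_0$ and $\tilde z=\sum\alpha_lz^l$ from Proposition~\ref{prop-T}. Let $Z^l_\eps$ be the function that Proposition~\ref{prop-node} associates with $z^l$. Choose a smooth function $\zeta(s,t)$, vanishing near all vertices and near $t=0$, such that $\|2\pi\zeta-H(z)\|_{L^2(\I\times(0,T))}\le\eta$. Put
\begin{equation}\label{app-T}
\Ap=u_0+\sum_l\alpha_l(t)Z^l_\eps+(1-\iota)\,\theta_\eps\zeta\,\mathbf 1_{\Oe}.
\end{equation}

In both cases $\Ap-g\in H^1(0,T;\Hs)$ and $\Ap(0)=0$.

\begin{lemma}\label{lem-stab}
Suppose that $|\mathcal L_\eps(\Ap;e)|\le\rho(t)\|e\|_\eps$ for all $e\in\Hs$ and a.e.\ $t$. Then the error $e_\eps=U_\eps-\Ap$ satisfies
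\[
\max_{t\in[0,T]}\int_{\Oe}e_\eps^2+\int_0^T\|e_\eps\|_\eps^2\,dt\le C\int_0^T\rho^2dt,
\]
where $C$ depends only on $T$, $F$ and $G$.
\end{lemma}

\begin{proof}
Put $X=\int_{\Oe}e_\eps^2+c_\eps\int_{\Rn}e_\eps^2$. We have $\int_{\Rn}e_\eps V_\eps\cdot\nabla e_\eps=0$ and $\Psi'\ge1$. Hence
\[
\tfrac12X'+\|e_\eps\|_\eps^2\le CX+\mathcal L_\eps(U_\eps;e_\eps)-\mathcal L_\eps(\Ap;e_\eps)\le CX+\rho\|e_\eps\|_\eps ,
\]
and Gronwall's inequality applies.
\end{proof}

\subsection{Residuals for fractures}

A test function $e\in\Hs$ may jump across the wall, so it cannot be inserted in \eqref{limit-F}. We first show that it is close to $\Pi e$, even on the fractures.

Introduce the measure $\varpi=d_\eps^{-1}\mathbf 1_{\Rn}+\kappa_\eps^{-1}S_\eps$, which satisfies $\|\varpi\|_\M\le\delta$. For $v\in H^2(\Omega)$, integration by parts in $\Oe$ and in $\Rn$ gives
\begin{equation}\label{green}
\Big|\int_\Omega e\,\Delta v+\int_{\Oe}\nabla e\cdot\nabla v\Big|=\Big|\int_{\Ge}[e]\,\partial_\nu v-\int_{\Rn}\nabla e\cdot\nabla v\Big|\le E_\eps(e)^{1/2}\|\nabla v\|_{L^2(\varpi)} .
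\end{equation}

\begin{lemma}\label{lem-proj}
Let $e\in\Hs$ satisfy $E_\eps(e)\le1$, and put $\varphi=\Pi e$ and $y=e-\varphi$. Then
\[
\|\nabla\varphi\|\lesssim1,\qquad\|y\|\lesssim\delta,\qquad\int_\Omega(y^2)^*\,d\omega\lesssim\delta .
\]
\end{lemma}

\begin{proof}
Since $\|\varphi\|_{H^2}\lesssim\delta^{-1}\|\nabla\varphi\|$, inequality \eqref{trace} gives
\begin{equation}\label{bern}
\|\nabla\varphi\|_{L^2(\omega)}\lesssim\delta^{-1/2}\|\nabla\varphi\| .
\end{equation}
Taking $v=\varphi$ in \eqref{green}, we get $\|\nabla\varphi\|^2=-\int e\Delta\varphi\lesssim\|\nabla\varphi\|$.

Next let $v$ solve $-\Delta v=y$ with $v|_{\partial\Omega}=0$. Since $\Pi y=0$, we have $\|\nabla v\|\lesssim\delta\|y\|$. Also $\|v\|_{H^2}\lesssim\|y\|$, so $\|\nabla v\|_{L^2(\varpi)}\lesssim\delta\|y\|$ by \eqref{trace}. Now \eqref{green} gives $\|y\|^2=\int ey\lesssim\delta\|y\|$.

Since $d_\eps\|\mathbf 1_{\Rn}\|_\M\le\delta$, \eqref{bern} gives $E_\eps(\varphi)\lesssim1$, and so $E_\eps(y)\lesssim1$. The function $y^2$ belongs to $BV(\Omega)$; denote its norm by $X$. By the Cauchy--Schwarz inequality and \eqref{MZ},
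\begin{align*}
X&\le\|y\|^2+2\int_{\Oe\cup\Rn}|y||\nabla y|+\int_{\Ge}|[y]|\,\big(|y^{\rm in}|+|y^{\rm out}|\big)\\
&\lesssim\|y\|^2+E_\eps(y)^{1/2}\Big(\|y\|^2+\int(y^2)^*d\varpi\Big)^{1/2}\lesssim\delta^2+(\delta^2+\delta X)^{1/2}.
\end{align*}
Hence $X\lesssim\delta$, and \eqref{MZ} gives the last assertion.
\end{proof}

\begin{proposition}\label{res-F}
Put $K(t)=1+\|z(t)\|_{1+\gamma}+\|\partial_tz(t)\|_1$. The approximation \eqref{app-F} satisfies $|\mathcal L_\eps(\Ap;e)|\lesssim K(t)\,\delta^\gamma\|e\|_\eps$ for all $e\in\Hs$.
\end{proposition}

\begin{proof}
Write $v=\Ap$. Let $\|e\|_\eps\le1$, and take $\varphi$ and $y$ from Lemma~\ref{lem-proj}. Since $\gamma\le\frac14$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{sums}
\sum_{2^l\delta\le1}2^{3l/2}\|z_l\|\lesssim K\delta^{\gamma-1/2},\qquad\sum_{2^l\delta\le1}2^{3l/2}\|\varphi_l\|\lesssim\delta^{-1/2}.
\end{equation}
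From these bounds, \eqref{trace} and \eqref{dyadic} we obtain
\begin{equation}\label{v}
\begin{gathered}
\|\nabla v\|_{L^2(\omega)}\lesssim K\delta^{\gamma-1/2},\qquad\|\nabla\partial_tv\|_{L^2(\omega)}\lesssim K\delta^{-1/2},\qquad\|\nabla(u-v)\|\lesssim K\delta^\gamma,\\
\|u-v\|_{L^2(\omega)}+\|\partial_t(u-v)\|_{L^2(\omega)}\lesssim K\delta^{1/2}.
\end{gathered}
\end{equation}
We subtract \eqref{limit-F}, tested with $\varphi$, from $\mathcal L_\eps(v;e)$. There is no wall term, because $[v]=0$.

\textbf{1.} \emph{Diffusion.}
By \eqref{v}, $|d_\eps\int_{\Rn}\nabla v\cdot\nabla e|\lesssim\delta^{1/2}K\delta^{\gamma-1/2}=K\delta^\gamma$. By \eqref{green}, the integral $\int_{\Oe}\nabla v\cdot\nabla e$ differs from $-\int_\Omega e\Delta v$ by $\mathcal O(K\delta^\gamma)$. Orthogonality of the spectral projections gives
\[
-\int_\Omega e\,\Delta v=\int_\Omega\nabla u\cdot\nabla\varphi-\int_\Omega y\,\Delta g,
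\]
and the last integral is $\mathcal O(\delta)$.

\textbf{2.} \emph{Advection.}
With $\mathsf M=V_\eps-V$ we have
\[
\int_{\Rn}e\,V_\eps\cdot\nabla v-b(u,\varphi)=\int_{\Rn}y\,V_\eps\cdot\nabla v-b(u-v,\varphi)+\int_\Omega\varphi\,\nabla v\cdot d\mathsf M .
\]
The first term is $\mathcal O(K\delta^\gamma)$ by Lemma~\ref{lem-proj} and \eqref{v}, with $\omega$ a multiple of $|V_\eps|$. The second is $\mathcal O(K\delta^\gamma)$ by Lemma~\ref{lem-b}.

For the third, write $\mathsf M=\mathsf M_0+\dv\mathsf M_1$ so that $\omega=(|\mathsf M_0|+|\mathsf M_1|)/(2\delta)$ has Morrey norm at most one. For $i\le l$, \eqref{dyadic} gives
\[
\Big|\int\varphi_l\nabla z_i\cdot d\mathsf M\Big|\lesssim\delta\int\big(|\varphi_l\nabla z_i|+|\nabla(\varphi_l\nabla z_i)|\big)d\omega\lesssim\delta\,2^{3(i+l)/2}\|z_i\|\|\varphi_l\| .
\]
Since $\dv\mathsf M=0$, we may exchange $z_i$ and $\varphi_l$ at the cost of a sign. So the same bound holds for $i>l$. By \eqref{sums}, the sum over $i$ and $l$ is $\mathcal O(K\delta^\gamma)$. The contribution of $g$ is $\mathcal O(\delta^{1/2})$ by \eqref{bern}.

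\textbf{3.} \emph{Storage and reaction.}
Put $f=\partial_tv-G(v)$ and $f^0=\partial_tu-G(u)$. Then $\|f\|_{L^2(\omega)}\lesssim K$ and $\|\nabla f\|_{L^2(\omega)}\lesssim K\delta^{-1/2}$, and
\[
\int fe\,d\mu_\eps-\int f^0\varphi\,d\mu=\int fy\,d\mu_\eps+\int f\varphi\,d(\mu_\eps-\mu)+\int(f-f^0)\varphi\,d\mu .
\]
Each term is $\mathcal O(K\delta^{1/2})$. For the first we use Lemma~\ref{lem-proj}, for the second $\|\mu_\eps-\mu\|_\flat\le\delta$ and \eqref{bern}, and for the third \eqref{v}.

Now let $f$ and $f^0$ be defined with $F$ in place of $G$. Then
\[
\int_{\Oe}fe-\int_\Omega f^0\varphi=\int_{\Oe}fy-\int_{\Rn}f\varphi+\int_\Omega(f-f^0)\varphi=\mathcal O(K\delta),
\]
because $\|y\|\lesssim\delta$, $\|\mathbf 1_{\Rn}\|_\M\le\delta$ and $\|f-f^0\|\lesssim K\delta$.
\end{proof}

\subsection{Residuals for tubes}

\begin{proposition}\label{res-T}
The approximation \eqref{app-T} satisfies
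\[
L\,|\mathcal L_\eps(\Ap;e)|\le\big(\rho_\eta(t)+o(1)\big)\tn e\qquad\text{for all }e\in\Hs .
\]
Here $\|\rho_\eta\|_{L^2(0,T)}\le C\eta$ with $C$ independent of $\eta$. For fixed $\eta$, the term $o(1)$ is uniform in $t$ and $e$.
\end{proposition}

\begin{proof}
Let $\tn e\le1$, and put $\tilde w=u_0+\tilde z$ and $y=\Ap-u_0$. By \eqref{theta} and \eqref{Z1},
\begin{equation}\label{y}
\|y\|_{L^2(\Oe)}+\|\partial_ty\|_{L^2(\Oe)}=\mathcal O(1/L).
\end{equation}

\textbf{1.} \emph{Terms that vanish in the limit.}
By \eqref{u0}, \eqref{y} and \eqref{t2},
\begin{multline*}
L\int_{\Oe}\Big(\big(\partial_t\Ap-F(\Ap)\big)e+\nabla u_0\cdot\nabla e\Big)\\
=L\int_{\Oe}\big(\partial_ty-F(\Ap)+F(u_0)\big)e-L\int_{\Ge}\partial_\nu u_0\,e^{\rm out}=\mathcal O(L^{-1/2}+L\eps).
\end{multline*}
Also $Ld_\eps\int_{\Rn}\nabla u_0\cdot\nabla e=\mathcal O(\eps\sqrt{Ld_\eps})$.

\textbf{2.} \emph{Terms on the graph.}
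By \textbf{V1}, Lemma~\ref{lem-tube} and \eqref{Z2}, the advection of $u_0$ and the storage and reaction in the network contribute
\begin{multline*}
\eps^{-2}\int_{\Rn}\Big(\bv_\eps\cdot\nabla u_0+\sigma_\eps\big(\partial_t\Ap-G(\Ap)\big)\Big)e\\
=\int_\I\Big(q\,\partial_su_0+\sigma m\big(\partial_t\tilde w-G(\tilde w)\big)\Big)\bar e\,ds+o(1).
\end{multline*}
By \eqref{Z3}, the functions $Z_\eps^l$ contribute $\int_\I(\bA\tilde z+2\pi\iota\tilde z)\bar e\,ds+o(1)$. If $\iota=1$, this includes the wall term, since $\Psi$ is the identity, and no terms remain.

If $\iota=0$, two terms remain. By \eqref{cap}, the gradient of $\theta_\eps\zeta$ contributes $2\pi\int_\I\zeta\hat e\,ds+o(1)$. On the wall, $[\Ap]=\sum\alpha_l(Z_\eps^l)^{\rm in}-\zeta$. So \eqref{t1} and \eqref{Z2} give
\[
L\kappa_\eps\int_{\Ge}\Psi([\Ap])[e]=\int_\I kp\,\Psi(\tilde z-\zeta)\,(\bar e-\hat e)\,ds+o(1).
\]

\textbf{3.} \emph{Summation.}
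Put $\tilde H=kp\,\Psi(\tilde z-\zeta)$ if $\iota=0$ and $\tilde H=2\pi\tilde z$ if $\iota=1$. We have shown that
\begin{multline*}
L\,\mathcal L_\eps(\Ap;e)=\int_\I\Big(\sigma m\big(\partial_t\tilde w-G(\tilde w)\big)+q\,\partial_s\tilde w+\tilde H\Big)\bar e\,ds\\
+(1-\iota)\int_\I(2\pi\zeta-\tilde H)\,\hat e\,ds+o(1).
\end{multline*}
By \eqref{H} and the choice of $\tilde z$ and $\zeta$, we have $\|\tilde H-H(z)\|_{L^2(\I\times(0,T))}\le C\eta$. Together with \eqref{ztilde}, this bounds the coefficients of $\bar e$ and $\hat e$ by $C\eta$ in $L^2(\I\times(0,T))$. An application of \eqref{t2} finishes the proof.
\end{proof}

\subsection{Justification}

\begin{theorem}[Fractures]\label{th-F}
In Case F, assume \textbf{A1}--\textbf{A3}. Let $u$ solve \eqref{limit-F}, and let $\gamma=c_\Omega/(1+Q)$ be the exponent \eqref{gamma}. Then
\begin{multline}\label{main-F}
\max_{t\in[0,T]}\|u_\eps-u\|_{L^2(\Oe)}+\|\nabla u_\eps-\nabla u\|_{L^2(\Oe\times(0,T))}\\
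+\|\mathbf 1_{\Rn}\|_\M^{-1/2}\,\|w_\eps-u\|_{L^2(\Rn\times(0,T))}\le C\,\delta_\eps^{\,\gamma}.
\end{multline}
The constant $C$ depends only on $\Omega,T,Q,\Lambda,F,G$ and $g$.
\end{theorem}

For fractures of thickness $\eps$, the factor in the last term is of order $\eps^{-1/2}$. That term therefore measures the mean square error over the network.

\begin{proof}
By Proposition~\ref{prop-F}, $K$ is bounded in $L^2(0,T)$. Proposition~\ref{res-F} and Lemma~\ref{lem-stab} then give
\[
\max_t\|e_\eps\|^2_{L^2(\Oe)}+\int_0^T\|e_\eps\|_\eps^2\,dt\lesssim\delta^{2\gamma}.
\]
Take $\omega=\mathbf 1_{\Rn}/\|\mathbf 1_{\Rn}\|_\M$. Lemma~\ref{lem-proj} and \eqref{trace} give $\|e_\eps\|_{L^2(\omega)}\lesssim\|e_\eps\|_\eps$. It remains to replace $\Ap$ by $u$. For this we use \eqref{v} and the bound $\|u-\Ap\|\lesssim\delta\|z\|_1\lesssim\delta$.
\end{proof}

The next theorem shows that the exponent in \eqref{main-F} must decay like $1/Q$.

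\begin{theorem}[Optimality]\label{th-opt}
Let $\Omega$ be the unit disc, let $q>0$, and put $\lambda=\frac2\pi\arctan\frac2q$. There are fractures and data satisfying \textbf{A1}--\textbf{A3}, with $Q$ an absolute multiple of $q$ and with $\delta_\eps=\mathcal O(\eps)$, such that
\[
\liminf_{\eps\to0}\ \eps^{-\lambda}\|\nabla u_\eps-\nabla u\|_{L^2(\Oe\times(0,T))}>0 .
\]
\end{theorem}

\begin{proof}
\textbf{1.} \emph{The limit solution.}
Let $V$ carry the flow rate $q$ towards the origin along the two horizontal radii, and away from it along the two vertical radii. Take $\mu=0$, $G=0$ and $g=0$. In polar coordinates put
\[
W_0=r^\lambda\sin\big(\lambda(\tfrac\pi2-|\vartheta|)\big)\qquad\text{for }|\vartheta|\le\tfrac\pi2,
\]
and extend $W_0$ as an odd function of $x_1$. It vanishes on the vertical axis and is harmonic off the horizontal axis. On the positive horizontal axis, $-\Delta W_0+V\cdot\nabla W_0$ has the line density
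\[
\lambda r^{\lambda-1}\big(2\cos\tfrac{\lambda\pi}2-q\sin\tfrac{\lambda\pi}2\big)=0 .
\]
The origin contributes nothing, because $\lambda>0$.

Let $\chi\in C_c^\infty(\Omega)$ be radial and equal to $1$ near the origin. The operator $-\Delta+V\cdot\nabla$ maps $\chi W_0$ to the sum of a Lipschitz function and a line density $\beta(x_1)$ on the horizontal axis. This density is smooth and compactly supported in $0<|x_1|<1$. Put
\[
W=\chi W_0+\tfrac12|x_2|\,\beta(x_1)\chi_1(x_2),
\]
where $\chi_1$ is a cut-off with small support that equals $1$ near $0$. The second term cancels the line density. So $W\in H^1_0(\Omega)$, and $f=-\Delta W+V\cdot\nabla W$ is a Lipschitz function. Hence $u=t^2W$ solves \eqref{limit-F} with $F=2tW+t^2f$, and this $F$ satisfies \textbf{A1}.

\textbf{2.} \emph{The fractures.}
Let $\Rn$ be the part of $\Omega$ where $|x_1-3\eps|<\eps$ or $|x_2-3\eps|<\eps$. Take $c_\eps=d_\eps=1$ and $\kappa_\eps=\infty$. The field $V$ has the stream function $\pm\frac q2\operatorname{sgn}x_1\operatorname{sgn}x_2$. Define $V_\eps$ by replacing $\operatorname{sgn}x_i$ with $(x_i-3\eps)/\eps$, truncated to $[-1,1]$. The two stream functions differ by a function of Morrey norm $\mathcal O(\eps)$. So \textbf{A3} holds with $\delta_\eps=\mathcal O(\eps)$ and $Q=Cq$. Note that $B_\eps(0)\subset\Oe$.

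\textbf{3.} \emph{The lower bound.}
Suppose that the lower limit is zero. Choose $\alpha\in C_c^\infty(0,T)$ with $\int t^2\alpha\,dt=1$, and put
\[
y_\eps(\xi)=\eps^{-\lambda}\int_0^Tu_\eps(\eps\xi,t)\,\alpha(t)\,dt,\qquad|\xi|<1 .
\]
Along a sequence, $\nabla y_\eps\to\nabla W_0$ in $L^2(B_1)$. On the other hand, $u_\eps$ is bounded in $L^2$ and solves $\partial_tu_\eps-\Delta u_\eps=F$ in $B_\eps(0)$. Hence $\|\Delta y_\eps\|_{L^2(B_1)}\lesssim\eps^{1-\lambda}\to0$. Then $W_0$ would be harmonic in $B_1$, which it is not.
\end{proof}

\begin{theorem}[Tubes]\label{th-T}
In Case T, assume \textbf{V1}, \textbf{V2}, \textbf{A1}, \textbf{A2} and \textbf{A4}. Let $u_0$, $w$ and $u_1$ solve \eqref{u0}, \eqref{limit-T} and \eqref{u1}. Then, as $\eps\to0$,
\begin{gather}
\frac1{|\Rn^{(j)}|}\int_0^T\!\!\int_{\Rn^{(j)}}|w_\eps(x,t)-w_j(s,t)|^2\,dx\,dt\to0\quad\text{for every }j,\label{main-T1}\\
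|\log\eps|^{1/2}\max_{t\in[0,T]}\|u_\eps-u_0\|_{L^2(\Oe)}\to0,\label{main-T2}\\
|\log\eps|\,(u_\eps-u_0)\mathbf 1_{\Oe}\to u_1\quad\text{in }\mathcal D'(\Omega\times(0,T)).\label{main-T3}
\end{gather}
\end{theorem}

\begin{proof}
\textbf{1.} \emph{The leading terms.}
Proposition~\ref{res-T} and Lemma~\ref{lem-stab} give
\begin{equation}\label{err-T}
L\max_t\|e_\eps\|^2_{L^2(\Oe)}+\int_0^T\tn{e_\eps}^2dt\le C\eta^2+o(1).
\end{equation}
With \eqref{y} this yields \eqref{main-T2}, because $\eta$ is arbitrary. With \eqref{t1}, \eqref{t2}, \eqref{Z2} and \eqref{ztilde} it yields \eqref{main-T1}.

Put $Y=U_\eps-u_0=e_\eps+(\Ap-u_0)$. By \eqref{err-T}, \eqref{Z1} and \eqref{theta}, the integral $\int_0^T\tn Y^2dt$ is bounded. The circular means of $\Ap-u_0$ converge to $\iota\tilde z+(1-\iota)\zeta$, which lies within $C\eta$ of $H(z)/2\pi$. So \eqref{err-T} and \eqref{t2} also give
\begin{equation}\label{Yhat}
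2\pi\hat Y\to H(z)\quad\text{in }L^2(\I\times(0,T)).
\end{equation}

\textbf{2.} \emph{The line source.}
Fix $\phi\in C_c^\infty(\Omega\times(0,T))$, and put
\[
F_\eps'=\int_0^1\partial_uF\big(u_0+\tau Y\mathbf 1_{\Oe}\big)\,d\tau .
\]
These functions are uniformly bounded and converge in measure to $\partial_uF(u_0)$. Let $\psi_\eps$ solve \eqref{adjoint} with $F'_\eps$ in place of $\partial_uF(u_0)$. By \cite[Ch.~IV, Th.~9.1]{LSU}, $\psi_\eps$ is bounded in $W^{2,1}_6$. Hence $\nabla\psi_\eps$ is uniformly bounded and $\psi_\eps\to\psi$ uniformly.

In the bulk, $\partial_tY-\Delta Y=F'_\eps Y$. Test this equation with $(1-\theta_\eps)\psi_\eps$, which vanishes near the network. Integration by parts over $\Oe\times(0,T)$ gives
\[
L\iint Y\phi=L\iint\psi_\eps\nabla Y\cdot\nabla\theta_\eps-L\iint Y\,\nabla\theta_\eps\cdot\nabla\psi_\eps+L\iint\theta_\eps Y\phi .
\]
The last two terms tend to zero by \eqref{main-T2} and \eqref{theta}.

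Let $\tilde\psi(s,t)$ be smooth and vanish near the vertices. By \eqref{theta} and the bound on $\tn Y$, replacing $\psi_\eps$ by $\tilde\psi$ changes the first term by at most $C\|\psi-\tilde\psi\|_{L^2(\I\times(0,T))}+o(1)$. By \eqref{cap} and \eqref{Yhat},
\[
L\iint\tilde\psi\,\nabla Y\cdot\nabla\theta_\eps=L\iint\nabla Y\cdot\nabla(\theta_\eps\tilde\psi)+o(1)\to\int_0^T\!\!\int_\I H(z)\tilde\psi .
\]
Letting $\tilde\psi\to\psi$ in $L^2(\I\times(0,T))$, we obtain $L\iint Y\phi\to\int_0^T\!\int_\I H(z)\psi=\iint u_1\phi$. This is \eqref{main-T3}.
\end{proof}

\section{Conclusion and Perspectives}\label{Sec-5}

\textbf{1.} Once a network exchanges solute with a bulk, the junction P\'eclet number alone does not select the mixing rule. The difference between the two cases can be read from the conductance of the bulk between two branches, at distances between $r$ and $2r$ from their junction. For fractures this conductance is comparable to the flow rate for every $r$. There are about $|\log\eps|$ such ranges, and together they equalize the incoming concentrations before the junction is reached. For tubes the ratio of conductance to flow rate is summable over these ranges, so the incoming concentrations stay distinct. The streamlines then distribute them, and transverse diffusion averages each outgoing tube.

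\smallskip
\textbf{2.} Estimate \eqref{main-F} is not tied to finitely many flat fractures. It allows rough walls, tips and small angles. It also allows networks whose number of fractures grows as $\eps\to0$, provided that $Q$ and $\Lambda$ stay bounded and $\delta_\eps\to0$. If $V$ and $\mu$ are absolutely continuous, then \eqref{limit-F} is an equivalent continuum model. One theorem thus justifies both the discrete and the continuum description of a fractured medium.

\smallskip
\textbf{3.} Several questions are not answered here. The velocity is prescribed, and the bulk diffusivity is constant. The Morrey bound excludes fluxes that are unbounded on a fracture, such as Darcy flows may produce at the ends of intersection lines in three dimensions. Theorem~\ref{th-F} does not give convergence for walls of bounded permeability, and it does not cover the strong node reactions proposed in \cite[Sect.~5]{MR}. Theorem~\ref{th-T} gives no rate. Finally, $\eps^{c/Q}$ stops being small when $Q$ is of order $|\log\eps|$. We expect the flow inside a fracture junction to reappear in the limit at this flow rate, but we have not proved it.

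\end{document}
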